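# The lattice of N-run orthogonal arrays: asymptotic size and the dual atom conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains, Sloane and Stufken showed that the number $T(2^n)$ of parameter sets of mixed orthogonal arrays of strength 2 with $2^n$ runs satisfies $(\frac14-o(1))n^2\le\log_2T(2^n)\le(\frac38+o(1))n^2$. We find an asymptotic formula for $T(2^n)$ itself, by showing that almost every arithmetically admissible parameter set is realized. We also prove their conjecture that the number of dual atoms in the lattice of parameter sets grows superpolynomially. Finally, we raise their existence threshold for $N=2^n$ from $N^{3/4}$ to the correct order $N$, determine the maximal order of $\ln\ln T(N)$, and sharpen their bound on the height of the lattice.

## 1. Introduction

All orthogonal arrays in this paper have strength 2. The *parameter set* of an array with $N$ runs is the multiset $\{s_1,\dots,s_K\}$ of the numbers of levels of its factors. Here $s_i\ge2$, and the empty multiset is allowed. We call the $s_i$ *levels*, and $\sum(s_i-1)$ is the number of *degrees of freedom*.

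A multiset is *admissible* if
$$s_i\mid N,\qquad s_is_j\mid N\quad(i\ne j),\qquad \sum_i(s_i-1)\le N-1 .$$
The last condition is the Rao bound, and the multiset is *tight* if equality holds. A multiset is *realizable* if it is the parameter set of an $N$-run array. Realizable sets are admissible.

An *expansive replacement* replaces one level $s$ by the parameter set of an $s$-run array. It is *proper* if that parameter set is not $\{s\}$. These replacements order the realizable sets, giving the lattice $\Lambda_N$ of [RSS], with top $\{N\}$ and bottom $\emptyset$. We use the following notation from [RSS].

- $T(N)$ and $T'(N)$ are the numbers of realizable and of admissible sets.
- $A(N)$ is the number of *dual atoms*, that is, maximal elements of $\Lambda_N\setminus\{\{N\}\}$.
- $B(N)$ is the largest $b\le N-1$ such that every admissible set with at most $b$ degrees of freedom is realizable.
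- $\operatorname{ht}(N)$ is the length of a longest chain in $\Lambda_N$.

### Previous results

Rains, Sloane and Stufken [RSS, Theorems 1–4] obtained the following.

1. $\operatorname{ht}(N)\le\lfloor c(N-1)\rfloor$, where $c=\sum_{j\ge0}(2^{2^j}-1)^{-1}=1.4039\ldots$, with equality for $N=2^{2^m}$.
2. $(\frac14-o(1))n^2\le\log_2T(2^n)\le(\frac38+o(1))n^2$.
3. $\ln\ln T(N)=O(\ln N/\ln\ln N)$.
4. $B(N)\ge N^{3/4}$ for prime powers $N$.

They conjectured that $A(N)$ grows superpolynomially along some sequence. They also suggested the stronger statement that $\log A(2^n)$ has order $n^2$.

I know of no later improvement of these bounds, and no proof of the conjecture. The closest subsequent work concerns vector space partitions, surveyed in [H]. In particular, Akman and Sissokho count a family of partition types arising from Beutelspacher's construction [AS1], and construct partitions with two different dimensions by exchanging subspaces [AS2].

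### New results

**Theorem 1 (size).** Let $N=2^n$, where $n=2h+\varepsilon$ and $\varepsilon\in\{0,1\}$. There is an absolute constant $\delta>0$ such that each of $T(N)$ and $T'(N)$ equals
$$\bigl(1+O(N^{-\delta})\bigr)\,\frac{(1+\varepsilon)\,N^h}{h!\,\prod_{d=1}^h(2^d-1)} .$$
In particular, almost every admissible set is realizable, and
$$\log_2T(2^n)=\tfrac38n^2-\tfrac12n\log_2n+O(n).$$

**Theorem 2 (dual atoms).** We have
$$\log_2A(2^n)\ge\tfrac5{32}n^2-O(n\log n).$$
For every prime $p$ we have $\log_pA(p^n)\ge\frac19n^2-O(n\log n)$.

Since trivially $A(p^n)\le p^{n^2}$, this proves the conjecture, and the stronger statement for every prime.

**Theorem 3 (threshold).** If $N=2^n$ and $n\ge6$, then
$$\tfrac12\bigl(N-\sqrt N\bigr)\le B(N)\le\tfrac{31}{32}N+\tfrac14\sqrt N .$$

Thus both $B(N)$ and $N-B(N)$ have order $N$.

**Theorem 4 (maximal order).**
$$\limsup_{N\to\infty}\frac{\ln\ln T(N)}{\ln N/\ln\ln N}=\frac{\ln2}{2}.$$

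The proof sketch in [RSS, §4] arrives at the constant $1/(2e)$. Theorem 4 shows that this value is too small.

**Theorem 5 (height).** Let $N\ge2$, and let $m$ be the largest integer such that $p^{2^m}\mid N$ for some prime $p$. For $0\le j\le m$, let $p_j$ be the least prime with $p_j^{2^j}\mid N$. Then
$$\operatorname{ht}(N)\le\sum_{j=0}^m\left\lfloor\frac{N-1}{p_j^{2^j}-1}\right\rfloor ,$$
with equality if $N=p^{2^m}$. For every prime power $N=p^n$,
$$\operatorname{ht}(N)=N\sum_{j=0}^{m-1}\frac1{p^{2^j}-1}+O(N^{1/3}).$$

Since $p_j\ge2$, this contains the height bound of [RSS]. For odd $N$ it gives $\operatorname{ht}(N)<0.638(N-1)$.

The main difficulty in Theorems 1–3 is to fit many subspaces of different dimensions between $n/4$ and $n/2$ into $\mathbb F_2^n$. Subdividing a spread does not achieve this, because an $n/2$-dimensional space holds only one such subspace. Section 2 gives a construction that does.

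## 2. Switching a spread

A *$d$-space* is a subspace of dimension $d$ over the prime field. A *packing* is a family of nonzero subspaces that pairwise meet in $0$. It is a *partition* if it covers the whole space. We use two known facts.

**(F1)** [RSS, Theorem 10] If $U_1,\dots,U_K$ is a packing in $\mathbb F_p^n$, then $\{|U_1|,\dots,|U_K|\}$ is realizable with $p^n$ runs. A partition gives a tight set. The runs are the linear functionals, and factor $i$ records the restriction to $U_i$.

**(F2)** (Bu and Beutelspacher; see [H, Example 2].) If $1\le d\le b/2$, then $\mathbb F_p^b$ has a partition into one $(b-d)$-space and $p^{b-d}$ spaces of dimension $d$. By iteration, it has a partition into $d$-spaces and one space of dimension less than $2d$.

Let $q=2^r$, $F=\mathbb F_q$ and $V=F^2$. The Desarguesian spread is the partition of $V$ into the $r$-spaces
$$L_a=\{(y,ay):y\in F\}\quad(a\in F),\qquad L_\infty=\{0\}\times F .$$
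Fix subspaces $W_0\subset W_1\subset\dots\subset W_r=F$ with $\dim W_d=d$. For $c\in F$ put
$$\beta_c(\lambda,x)=\bigl(\lambda x,\ \lambda(x^2+cx)\bigr).$$
This map is $\mathbb F_2$-bilinear. For $x\ne0$, the map $\lambda\mapsto\beta_c(\lambda,x)$ is a bijection from $F$ to $L_{c+x}$. Hence $\beta_c$ maps $(F\setminus0)\times(W_d\setminus0)$ bijectively onto the nonzero vectors of the spaces $L_{c+x}$ with $x\in W_d\setminus0$.

Let $d\ge1$, and let $E\subseteq F$ be any $e$-space, where $0\le e\le r$. By the bijection just described, we may replace these $2^d-1$ members of the spread by

- the $2^d-1$ spaces $\beta_c(E,x)$, $x\in W_d\setminus0$, of dimension $e$ (omitted if $e=0$), and
- the $q-2^e$ spaces $\beta_c(\lambda,W_d)$, $\lambda\in F\setminus E$, of dimension $d$.

The result is again a partition. We call this operation a *$(d,e)$-switch* and give it *cost* $2^d$. We also allow the operation of setting aside one unchanged space $L_c$, $c\in F$, at cost $1$.

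**Lemma 6.** Any list of these operations with total cost at most $q$ can be performed simultaneously, with the spaces $E$ prescribed arbitrarily. The resulting partition contains $L_\infty$ and at least one $L_a$ with $a\in F$.

*Proof.* It suffices to assign to each operation of cost $2^d$ a coset $c+W_d$, so that the cosets are disjoint. Assign them in nonincreasing order of $d$. At each step, the set already used is a union of cosets of the current $W_d$ and has fewer than $q$ elements. So a free coset exists. A switch on $c+W_d$ changes neither $L_c$ nor $L_\infty$. ∎

Exchanging the two rulings of a Segre variety is a classical idea. The $(2,0)$-switch is [RSS, Lemma 12], and related exchanges appear in [AS2]. The space $\{(x,x^2)\}$ is a standard scattered subspace (see [L]), and the allocation of cosets is the usual proof of Kraft's inequality. The useful point here is that the slopes affected by a switch lie in an *additive coset*. Switches of all sizes therefore fit together.

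## 3. Proof of Theorem 1

Throughout this section $n$ is large. Put
$$r=h+\varepsilon,\qquad q=2^r,\qquad \ell=\lfloor h/6\rfloor,\qquad w=3\ell+1 .$$
Then $q^2=2^\varepsilon N$, $2^\ell\asymp N^{1/12}$ and $2^w\asymp N^{1/4}$.

A vector $k\in\mathbb Z_{\ge0}^h$ represents the multiset with $k_d$ levels equal to $2^d$. Write
$$|k|=\sum_dk_d(2^d-1)=|k|_-+|k|_+,$$
where $|k|_-$ is the sum over $d\le\ell$ and $|k|_+$ is the sum over $d>\ell$. The multiset is admissible exactly when $|k|\le N-1$. Call $k$ *good* if

- (a) $|k|\le N-N^{12/13}$;
- (b) $k_d\le q/200$ for $h-5\le d\le h$;
- (c) $|k|_-\ge N/10$.

**Proposition 7.** If $k$ is good, then $\mathbb F_2^n$ has a packing consisting of $k_d$ spaces of dimension $d$ for each $d\le h$, together with one further $r$-space.

*Proof.* **Large dimensions.** Put $M=\sum_{d>\ell}k_d2^d$. By (a) and (c),
$$M\le|k|_++2^{-\ell}N\le(0.9+o(1))N. \tag{1}$$
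Perform the following switches in $V$.

- For $\ell<d\le h-6$, perform $\lceil k_d/(q-1)\rceil$ switches of kind $(d+\varepsilon,0)$.
- For $h-5\le d\le h$, perform $\lceil k_d/(2^w-1)\rceil$ switches of kind $(w,d+\varepsilon)$.

We have $\sum_{d\le h-6}2^{d+\varepsilon}<q/32$. So by (1) and (b), the total cost is at most
$$\frac{2^\varepsilon M}{q-1}+\frac q{32}+6\Bigl(\frac q{200}\cdot\frac{2^w}{2^w-1}+2^w\Bigr)\le\Bigl(0.9+\frac1{32}+0.03+o(1)\Bigr)q<q .$$
Lemma 6 therefore applies. For each $d>\ell$, reserve $k_d$ of the $(d+\varepsilon)$-spaces produced for that $d$.

Call a member of the partition a *bin* if it is unreserved, differs from $L_\infty$, and has dimension at least $w$. Unreserved members of dimension less than $w$ arise only from rounding up in the first family of switches. There are fewer than $q$ of each dimension, so together they contain fewer than $q2^w$ vectors. Hence
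$$\sum_{U\text{ a bin}}|U|\ge q^2-q-2^\varepsilon M-q2^w .$$

Choose an $n$-space $H$ with $L_\infty\subseteq H\subseteq V$. It has codimension $\varepsilon$. Each reserved $(d+\varepsilon)$-space contains a $d$-space lying in $H$. This supplies all the required spaces with $d>\ell$, and $L_\infty$ is the further $r$-space.

For each bin $U$ we have $3\ell\le\dim(U\cap H)\le r$. By (1),
$$\sum_{U\text{ a bin}}|U\cap H|\ge N-M-O(N^{3/4})\ge N-|k|_+-O(N^{11/12}). \tag{2}$$

**Small dimensions.** Treat $d=1,\dots,\ell$ in turn. Take unused bins $U$ one at a time, and fill $U\cap H$ with $d$-spaces by (F2), until $k_d$ spaces have been placed.

At most $\ell$ bins are left partly filled. In a completely filled bin, the number of nonzero vectors covered is at least
$$|U\cap H|-2^{2\ell}\ge(1-2^{-\ell})|U\cap H| .$$
If the bins ran out, (2) would give
$$|k|_->(1-2^{-\ell})\sum_{U\text{ a bin}}|U\cap H|-\ell q\ge N-|k|_+-O(N^{11/12}).$$
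This contradicts (a). ∎

**Counting.** Let $a_1,\dots,a_h>0$ and $X\ge0$. Comparing unit cubes with a simplex gives
$$\frac{X^h}{h!\prod a_d}\le\#\Bigl\{k\in\mathbb Z_{\ge0}^h:\sum a_dk_d\le X\Bigr\}\le\frac{(X+\sum a_d)^h}{h!\prod a_d}. \tag{3}$$
Let $P(X)=\#\{k:|k|\le X\}$ and $Z=N^h/\bigl(h!\prod_{d\le h}(2^d-1)\bigr)$. By (3), uniformly for $N/2\le X\le N$,
$$P(X)=(X/N)^h\,Z\,\bigl(1+O(nN^{-1/2})\bigr). \tag{4}$$

We now count the vectors with $|k|\le N-1$ that are not good.

- By (4), condition (a) fails for $O(nN^{-1/13}Z)$ of them.
- If (b) fails at $d$, subtract $\lceil q/200\rceil$ from $k_d$. This lowers $|k|$ by at least $q2^{h-6}/200=N/12800$. So (b) fails for $O\bigl((1-\frac1{12800})^hZ\bigr)$ vectors.
- If (c) fails, then $\frac32|k|_-+|k|_+\le1.05N$. By (3), this holds for $O\bigl(1.05^h(2/3)^\ell Z\bigr)$ vectors.

Since $1.05^6<3/2$ and $h=\frac12\log_2N+O(1)$, all three counts are $O(N^{-\delta}Z)$ for some absolute $\delta\in(0,1/13)$.

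By Proposition 7 and (F1), every good $k$ is realizable. When $\varepsilon=1$, it remains realizable after a level $2^{h+1}$ is added. Thus
$$T(N)\ge(1+\varepsilon)Z\bigl(1-O(N^{-\delta})\bigr).$$

For the upper bound, note that an admissible set has at most one level $2^a$ with $a>h$. There are $P(N-1)$ admissible sets with no such level. If $\varepsilon=1$, there are at most $P(N-1)$ with $a=h+1$. In every other case $a+h>n$, which forces $k_h=0$. Each of these at most $n$ values of $a$ therefore contributes at most
$$P(N-1)-P(N-2^h)=O(nN^{-1/2}Z)$$
sets. Hence $T(N)\le T'(N)\le(1+\varepsilon)Z\bigl(1+O(n^2N^{-1/2})\bigr)$.

The formula for $\log_2T(2^n)$ follows from Stirling's formula. ∎

## 4. Proof of Theorem 2

The following criterion takes account of all arrays, whether or not they come from packings.

**Lemma 8.** Let $\sigma$ be a tight realizable set for $N=p^n$. Suppose it has two factors $X$ and $Y$, with levels $p^{n-b}$ and $p^b$. If every level $p^d$ of $\sigma$ has $d>b/2$, then $\sigma$ is a dual atom.

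*Proof.* Otherwise $\sigma$ arises from a realizable set $\sigma'$ by a proper replacement of a level $p^a$ with $a<n$. By the Rao bound, a replacement cannot increase the number of degrees of freedom. Since $\sigma$ is tight, the replacing array is tight. As the replacement is proper, that array has at least two factors. Therefore $a>b$.

If $X$ were not one of the new factors, then $\sigma'$ would have two levels $p^a$ and $p^{n-b}$ with product greater than $N$. So $X$ is new, and hence $a>n-b$. The same argument now shows that $Y$ is new. But then $p^{n-b}p^b$ divides $p^a$, contradicting $a<n$. ∎

We may assume below that $n$ is large.

### The case $p=2$

Put $r=\lceil n/2\rceil$, $q=2^r$, $m=\lfloor r/2\rfloor+2$ and $I=\{m+3,\dots,r-1\}$. Let $\perp$ refer to the nondegenerate form $\operatorname{Tr}(xy)$ on $F$, where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. For each $e\in I$, fix an $e$-space $E_e\subset F$ with $E_e^\perp\cap W_{m+1}=0$. This is possible because $(r-e)+(m+1)\le r$.

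For each $e\in I$, choose integers
$$0\le u_e\le\frac{2^{r-e}}{3r},\qquad 0\le v_e\le\frac{2^{r-m}}{3r},\qquad 0\le v'_e\le\frac{2^{r-m-1}}{3r}. \tag{5}$$
Perform $u_e$ switches of kind $(e,0)$. Using $E=E_e$, also perform $v_e$ switches of kind $(m,e)$ and $v'_e$ switches of kind $(m+1,e)$. The total cost is at most $|I|q/r<q$. So Lemma 6 gives a partition $\mathcal P$ of $V$, with all dimensions in $I\cup\{m,m+1,r\}$.

Put
$$R_e=v_e(2^m-1)+v'_e(2^{m+1}-1).$$
Then $R_e<q/2$. The number $R_e$ determines $(v_e,v'_e)$, because $R_e\equiv v'_e\pmod{2^m-1}$ and $v'_e<2^m-1$.

*Suppose $n=2r$.* For $e\in I$, the number of $e$-spaces in $\mathcal P$ is $u_e(q-1)+R_e$. This number determines $u_e$ and $R_e$. So different choices in (5) give different parameter sets.

*Suppose $n=2r-1$.* Intersect the members of $\mathcal P$ with the hyperplane $H=\{(y,z):\operatorname{Tr}y=0\}$, obtaining a partition of $H$.

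A space $\beta_c(E_e,x)$ lies in $H$ only if $x\in E_e^\perp$. This never happens for $x\in W_{m+1}\setminus0$. A space $\beta_c(\lambda,W_e)$ lies in $H$ exactly when $\lambda\in W_e^\perp$, which holds for $2^{r-e}-1$ nonzero values of $\lambda$. So for $e\in I$, the number of $(e-1)$-spaces in the partition of $H$ is
$$u_e(q-2^{r-e})+R_e+u_{e-1}(2^{r-e+1}-1),$$
where $u_{m+2}=0$. Since $R_e<q/2\le q-2^{r-e}$, these numbers determine $(u_e,R_e)$ successively for $e=m+3,\dots,r-1$. Again, different choices give different parameter sets.

In both cases we have a partition of an $n$-space whose dimensions are all at least $m-1>r/2$. It contains the $r$-space $L_\infty$. It also contains an $(n-r)$-space coming from an unchanged $L_a$. By (F1) and Lemma 8 with $b=n-r$, its parameter set is a dual atom.

An interval $[0,x]$ contains at least $x$ integers. Counting the choices in (5) therefore gives
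$$\log_2A(2^n)\ge\sum_{e\in I}\bigl((r-e)+(2r-2m-1)-3\log_2(3r)\bigr)=\frac{r^2}8+\frac{r^2}2-O(r\log r).$$
This is $\frac5{32}n^2-O(n\log n)$.

### Arbitrary $p$

Put $b=\lfloor n/3\rfloor$, $F=\mathbb F_{p^b}$, $F'=\mathbb F_{p^{n-2b}}$ and $\theta_d=(p^d-1)/(p-1)$. Fix an injective $\mathbb F_p$-linear map $\iota:F\to F'$. The $n$-space $F\times F\times F'$ is partitioned by the $(n-b)$-space $\{0\}\times F\times F'$ and the $b$-spaces
$$L_{a,c}=\{(y,ay,c\,\iota(y)):y\in F\}\qquad(a\in F,\ c\in F').$$

The map
$$\gamma_c(\lambda,x)=\bigl(\lambda x,\ \lambda x^p,\ c\,\iota(\lambda x)\bigr)$$
is $\mathbb F_p$-bilinear, and $\gamma_c(F,x)=L_{x^{p-1},c}$ for $x\ne0$. The value $x^{p-1}$ determines the $1$-space $\langle x\rangle$. So $\gamma_c$ induces an injection from pairs of $1$-spaces of $F$ to $1$-spaces.

Let $W,E\subseteq F$ have dimensions $d$ and $e$. As in Section 2, we may replace the $\theta_d$ spaces $\gamma_c(F,x)$, $x\in W\setminus0$, by the $\theta_d$ spaces $\gamma_c(E,x)$ of dimension $e$, together with the $d$-spaces $\gamma_c(\lambda,W)$, $\lambda\notin E$. Replacements with different values of $c$ involve different members of the partition, and $L_{0,0}$ is never changed.

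For each $e$ with $b/2<e\le b-2$, choose integers $0\le u_e,v_e\le p^{b-2}/b$. Make $u_e$ replacements with dimensions $(b,e)$ and $v_e$ with dimensions $(b-1,e)$. There are at most $p^{b-2}\le|F'|$ replacements in all, so each can have its own $c$.

By Lemma 8, the resulting partition gives a dual atom. It has $u_e\theta_b+v_e\theta_{b-1}$ members of dimension $e$. This number determines $(u_e,v_e)$, because $\theta_b\equiv1\pmod{\theta_{b-1}}$ and $u_e<\theta_{b-1}$. There are at least $b/2-2$ values of $e$, so
$$A(p^n)\ge(p^{b-2}/b)^{b-4}.$$
This gives $\log_pA(p^n)\ge n^2/9-O(n\log n)$. ∎

## 5. Proof of Theorem 3

We return to the notation of Section 2.

**Lemma 9.** Suppose that $r\ge d_0\ge d_1\ge\dots\ge d_{K-1}\ge1$ and $\sum_i2^{d_i}\le\frac23q(q-1)$. Then $V$ has a packing consisting of $L_\infty$ and spaces of dimensions $d_0,\dots,d_{K-1}$.

*Proof.* Put $g=q-1$, and let $t$ be an integer with $0\le t<g$. For each index $i<t$, set aside one member of the spread. For each index $i\equiv t\pmod g$, perform a $(d_i,0)$-switch. Its $g$ spaces are large enough to contain the spaces required for the indices $i,\dots,i+g-1$.

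By Lemma 6, it suffices to find $t$ for which
$$C(t):=t+\sum_{i\equiv t\ (\mathrm{mod}\ g)}2^{d_i}\le q .$$

Put $\alpha_1=2$ and $\alpha_j=2^{j-1}$ for $2\le j\le r$, so that $\sum_{j\le d}\alpha_j=2^d$. Let $\nu_j=\#\{i:d_i\ge j\}$. Writing $\{x\}$ for the fractional part of $x$, and using $\sum\alpha_j=q>g$, we get
$$C(t)=t+\sum_j\alpha_j\Bigl\lceil\frac{\nu_j-t}g\Bigr\rceil\le\frac1g\sum_i2^{d_i}+\sum_j\alpha_j\Bigl\{\frac{t-\nu_j}g\Bigr\}.$$
The first term on the right is at most $2q/3$.

Choose $i\in\{1,\dots,r\}$ with probability $\alpha_i/q$, and take $t\equiv\nu_i\pmod g$. We have $\{x\}+\{-x\}\le1$ and $\sum\alpha_j^2=(q^2+8)/3$. So the second term has expectation at most
$$\frac1q\sum_{i<j}\alpha_i\alpha_j=\frac{q^2-\sum\alpha_j^2}{2q}\le\frac q3 .$$
Hence some $t$ has $C(t)\le q$. ∎

**Lower bound.** Let $h=\lfloor n/2\rfloor$. Take a nonempty admissible set with at most $(N-2^h)/2$ degrees of freedom. Single out one largest level $2^a$, and put $r=\max(a,\lceil n/2\rceil)$ and $j=2r-n$.

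Every other level $2^d$ has $d\le n-r$. This follows from admissibility if $r=a$, and from $d\le a\le h=n-r$ otherwise. Thus $d+j\le r$.

For $d\ge2$ we have $2^d\le\frac43(2^d-1)$. Summing over the other levels with $d\ge2$, and using $n-r\le h$, gives
$$\sum2^{d+j}\le2^j\cdot\tfrac23(N-2^{n-r})=\tfrac23q(q-1).$$
Apply Lemma 9 to these dimensions $d+j$. Intersect the resulting packing with an $n$-space $H\supseteq L_\infty$, which has codimension $j$ in $V$. After passing to subspaces, we have the required $d$-spaces in $H$, together with an $a$-space inside $L_\infty$.

By the Rao bound, enough nonzero vectors of $H$ remain uncovered to supply the remaining $1$-spaces. By (F1), $B(N)\ge(N-2^h)/2\ge(N-\sqrt N)/2$.

**Upper bound.** We use an integrality argument in the spirit of Bose and Bush [BB]. Put $t=2^{h-1}\ge4$ and $D=t^2/4-t/2$. Then $D\equiv t/2\pmod t$.

The integers $t-1$ and $2t-1$ are coprime, and $N-1-D>(t-1)(2t-1)$. So $N-1-D$ is a nonnegative integer combination of them. Since $4t^2\mid N$, there is an admissible set $\{s_1,\dots,s_K\}$ with all $s_i\in\{t,2t\}$ and exactly $N-1-D$ degrees of freedom. Suppose an array realizes it.

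Consider the real functions on the set of runs. The constants and the spaces of mean-zero functions of each single factor are mutually orthogonal. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of their sum, and put $G=N\Pi$. For runs $x$ and $y$,
$$G_{xy}=N\,\mathbf 1[x=y]-1-\sum_{i=1}^K\bigl(s_i\,\mathbf 1[x_i=y_i]-1\bigr).$$
All entries of $G$ are congruent to $K-1$ modulo $t$, and $G_{xx}=D$. So every entry is congruent to $t/2$ modulo $t$, and has absolute value at least $t/2$. Since $G^2=NG$,
$$ND=\sum_yG_{xy}^2\ge Nt^2/4 .$$
This contradicts $D<t^2/4$. Hence $B(N)<N-1-D\le\frac{31}{32}N+\frac14\sqrt N$. ∎

## 6. Proof of Theorem 4

Let $\tau$ count divisors and let $\omega$ count distinct prime factors.

**Upper bound.** Let $M$ be the largest integer with $M^2\mid N$. In an admissible set, each level dividing $M$ has multiplicity less than $N$.

A level $s\nmid M$ has a prime $p$ with $2v_p(s)>v_p(N)$, where $v_p$ is the $p$-adic valuation. For each prime $p\mid N$, at most one factor has this property. Hence
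$$T(N)\le T'(N)\le N^{\tau(M)+\omega(N)} .$$
Wigert's theorem [HW, Theorem 317] gives
$$\max_{M\le X}\ln\tau(M)\le(\ln2+o(1))\frac{\ln X}{\ln\ln X}.$$
Taking $X=\sqrt N$ and using $\omega(N)\le\log_2N$ proves the upper bound.

**Lower bound.** Let $M$ be the product of the first $u$ primes, and let $N=M^2$. By the prime number theorem, $u\sim\ln M/\ln\ln M$. In particular $\tau(M)=2^u=M^{o(1)}$.

Chowla, Erdős and Straus [CES] proved that for all large $M$ there are more than $\frac13M^{1/91}$ mutually orthogonal Latin squares of order $M$. So for large $u$ there is an $N$-run array with $2^u$ factors at $M$ levels.

Each of these factors can be deleted, or collapsed to any level dividing $M$. Thus every set of divisors of $M$ greater than $1$ is realizable, and $T(N)\ge2^{2^u-1}$. It follows that
$$\ln\ln T(N)\ge u\ln2-O(1)=\Bigl(\frac{\ln2}2+o(1)\Bigr)\frac{\ln N}{\ln\ln N}. \qquad ∎$$

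## 7. Proof of Theorem 5

The height is the greatest length of a sequence of proper replacements leading from $\{N\}$ to $\emptyset$. Record such a sequence as a rooted tree. Its nodes are the factors that occur, labelled by their levels. The children of a node are the factors that replace it.

Each node is replaced exactly once, so $\operatorname{ht}(N)$ is the greatest possible number of nodes. The labels of the children of a node labelled $s$ are proper divisors of $s$, and they form an admissible set for $s$ runs.

**Upper bounds.** Define the *rank* of a node labelled $s$ to be the largest $j$ such that $p^{2^j}\mid s$ for some prime $p$. Fix $j\le m$ and put $Q=p_j^{2^j}$. Every node of rank $j$ has label at least $Q$.

We claim that the subtree rooted at a node labelled $s$ contains at most $(s-1)/(Q-1)$ nodes of rank $j$. If its root does not have rank $j$, this follows by induction from the Rao bound for the children.

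Suppose its root has rank $j$. Then the nodes of rank $j$ in the subtree have distinct labels. Indeed, two nodes with the same label $t$ are incomparable, so they descend from different children of a common ancestor. This gives $t^2\mid s$. If they had rank $j$, the root would have rank greater than $j$.

These distinct labels are divisors of $s$ that are at least $Q$. By passing to complementary divisors, we see that there are at most $s/Q\le(s-1)/(Q-1)$ of them. This proves the claim. Applying it to the whole tree and summing over $j$ gives the first inequality of the theorem.

If $N=p^n$, the nodes of rank $m$ have distinct labels, so there are at most $n$ of them. Therefore
$$\operatorname{ht}(p^n)\le N\sum_{j<m}\frac1{p^{2^j}-1}+n. \tag{6}$$

**Lower bounds.** Let $N=p^n$, so that $2^m\le n<2^{m+1}$. Build a tree as follows. Replace each level $p^a$ with $a\ge2$ by the partition in (F2), taking $d$ to be the largest power of $2$ with $2d\le a$. Delete each level $p$.

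Fix $j<m$. Put $b=2^j$, and let $\rho_j$ be the remainder of $n$ modulo $b$. Carry out only the replacements with $a\ge2b$. Each of them has $b\mid d$. So at every stage the parameter set is tight, all exponents are at least $b$, and all exponents are multiples of $b$ apart from at most one, which is congruent to $n$ modulo $b$.

At the end all exponents are less than $2b$. They therefore equal $b$, apart from at most one equal to $b+\rho_j$. By tightness, the number of nodes labelled $p^b$ is at least
$$\frac{N-p^{b+\rho_j}}{p^b-1}\ge\frac N{p^b-1}-2p^{\rho_j}.$$
For $j=m-1$ we have $n\ge2b+\rho_j>3\rho_j$. For $j\le m-2$ we have $\rho_j<2^j\le n/4$. Hence
$$\sum_{j<m}p^{\rho_j}\le N^{1/3}+2N^{1/4}.$$
Together with (6), this proves the asymptotic formula.

If $n=2^m$, then every $\rho_j$ is $0$, and tightness gives $(N-1)/(p^{2^j}-1)$ nodes labelled $p^{2^j}$ for each $j<m$. The root supplies the term $j=m$. So equality holds in the first inequality. ∎

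## 8. What remains open

The lower and upper limits of $n^{-2}\log_2A(2^n)$ lie in $[\frac5{32},\frac38]$, and those of $B(2^n)/2^n$ lie in $[\frac12,\frac{31}{32}]$. I have not determined their values. The proofs of Theorems 1 and 3 use the additivity of squaring and do not cover odd primes. The further suggestion in [RSS], that $\ln\ln A(N)$ has order $\ln N/\ln\ln N$ along some sequence, is not settled here.
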